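\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\hf}{\tfrac12}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title[Eigenvalues of the Hilbert $L$-matrix]{Complete asymptotic expansions for the eigenvalues of the Hilbert $L$-matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{15A18, 41A60, 47B36}
\keywords{Hilbert $L$-matrix, uniform asymptotic expansions, Hardy's inequality}

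\begin{abstract}
We describe the whole spectrum of the matrix
\[
 L_n(\nu)=\left(\frac{1}{\max(i,j)+\nu}\right)_{i,j=0}^{n-1}
\]
for every real $\nu\neq0,-1,-2,\dots$. First, we compute the eigenvalue counting function up to an absolute constant. Second, we expand all eigenvalues in $(0,4)$ to every order in $1/n$, uniformly in the index. Third, we show that the expansions of large eigenvalues in inverse powers of the logarithm converge, identify their coefficients, and find the first term they miss. In particular, we determine the asymptotic behavior of both ends of the spectrum for all $\nu$, including the threshold cases.
\end{abstract}

\maketitle

\section{Introduction}

For $\nu\in\R\setminus(-\N_0)$, the generalized Hilbert $L$-matrix
\[
 L(\nu):=\left(\frac{1}{\max(i,j)+\nu}\right)_{i,j=0}^{\infty}
\]
defines a bounded operator on $\ell^2(\N_0)$. \v{S}tampach~\cite{sta1} showed that its spectrum consists of $[0,4]$ and finitely many eigenvalues. Let $m_\nu$ be the number of those greater than $4$. By~\cite{sta1}, $m_\nu=0$ for $\nu\geq\nu_0$ and $m_\nu=1$ for $0<\nu<\nu_0$, where $\nu_0\approx0.3491$ is the only positive zero of $\nu\mapsto{}_3F_2(-\hf,\hf,\frac32;1,\nu+\hf;1)$.

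This paper concerns the $n\times n$ sections $L_n(\nu)$. Their eigenvalues are simple and nonzero~\cite[Sec.~2]{sta2}, and we denote them by $\mu_{1,n}(\nu)<\dots<\mu_{n,n}(\nu)$. For $\xi>0$, put
\[
 \cN_n(\xi):=\#\Big\{\mu\in\sigma(L_n(\nu))\;\Big|\;\mu\geq\frac{4}{1+4\xi^2}\Big\}.
\]

We begin with what is known. The norm of $L_n(1)$ is the best constant in Hardy's inequality with $n$ terms, and Wilf~\cite{wilf} proved that $4-\|L_n(1)\|\sim16\pi^2/\log^2n$. The starting point of our work is~\cite{sta2}, where \v{S}tampach proved that, for \emph{fixed} $\xi$, $k$, $j$ and $n\to\infty$,
\begin{align}
 \cN_n(\xi)&=\frac{\xi}{\pi}\log n+o(\log n),\label{eq:old1}\\
 \mu_{k,n}(\nu)&=\frac{1}{4n^2}\left[1+\alpha_kn^{-2/3}+o(n^{-2/3})\right],\quad\mbox{if }\nu>0,\label{eq:old2}\\
 \mu_{n-j+1,n}(1)&=4-\frac{16\pi^2j^2}{\log^2n}+\frac{32\pi^2j^2(\gamma+6\log2)}{\log^3n}+O\Big(\frac1{\log^{4}n}\Big).\label{eq:old3}
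\end{align}
Here $\alpha_1<\alpha_2<\dots$ are the zeros of $\Ai(-x)$ and $\gamma$ is Euler's constant. For $\nu=1$, \eqref{eq:old1} is also a case of a theorem of Pushnitski~\cite{pus}. Expansion~\eqref{eq:old3} continues to every power of $1/\log n$, see~\cite{sta2}, and the case $j=1$ was studied further in~\cite{dgi}. Huang~\cite{huang} recently obtained an expansion to all logarithmic orders, with no claim of convergence, for the finite Hardy constants of power means. For $\nu=1$, the eigenvalues are given by zeros of continuous dual Hahn polynomials, whose leading Airy-type asymptotics appear in Geronimo's work~\cite{ger}.

Our goal is to remove the restrictions on $\xi$, $k$, $j$, and $\nu$, and to reach remainders smaller than any given power of $n$. Throughout,
\[
 N:=n+\nu-\hf,\qquad \iota:=0\ \mbox{ if }\nu>0,\qquad \iota:=1\ \mbox{ if }\nu<0 .
\]
Whenever $\mu_{n-j+1,n}(\nu)\in(0,4)$, we define $\xi_{j,n}>0$ by
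\[
 \mu_{n-j+1,n}(\nu)=\frac{4}{1+4\xi_{j,n}^2}.
\]
We will see that, for large $n$, this happens exactly for $m_\nu<j\leq n-\iota$.

Apart from $N$ and $\iota$, the parameter $\nu$ enters through one function, which is, up to normalization, the function describing the point spectrum of $L(\nu)$ in~\cite{sta1}. For $\Re z>-\hf$, write $a:=z+\hf$ and $\lambda:=\frac14-z^2$. Put
\begin{equation}
 G(\nu,z):=\frac{a^2\,\Gamma(\nu+1)}{\Gamma(\nu+a)}\,{}_3F_2(a-1,a,a+1;2a,\nu+a;1),\quad\nu>0,
\label{eq:G}
\end{equation}
and extend $G$ to negative $\nu\notin\Z$ by the recurrence
\begin{equation}
 G(\nu+1,z)+G(\nu-1,z)=\Big(2-\frac{\lambda}{\nu(\nu-1)}\Big)G(\nu,z).
\label{eq:Grec}
\end{equation}
Gauss's sum gives $G(1,z)=\Gamma(1+2z)/\Gamma^3(\hf+z)$. Let
\[
 \sigma_\nu:=m_\nu\ \mbox{ if }G(\nu,0)\neq0,\qquad \sigma_\nu:=m_\nu+\hf\ \mbox{ if }G(\nu,0)=0,
\]
and let $\delta_\nu(\xi)$, $\xi>0$, be the continuous argument of $G(\nu,\ii\xi)$ with $\delta_\nu(0+)=\pi\sigma_\nu$. Proposition~\ref{prop:quant} shows that this branch exists and that $\delta_\nu-\pi\sigma_\nu$ extends to an odd real analytic function. Finally, for $0\leq s\leq1$ and $\xi=2ys$, put
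\[
 g(s):=\arccos s-s\arccosh\frac1s,\qquad \theta_0(y,\xi):=\pi y+\xi\log\frac{\xi}{4e}-2y\,g(s).
\]
We can now state the three main results.

\begin{thm}\label{thm:count}
There is an absolute constant $C$ such that, for all $\nu\in\R\setminus(-\N_0)$, $n\in\N$, and $\xi>0$,
\[
 \left|\,\cN_n(\xi)-\frac2\pi\int_\nu^{n+\nu}\arcsin\Big(\min\Big\{1,\frac{\xi}{2|t|}\Big\}\Big)\dd t\,\right|\leq C.
\]
\end{thm}

\begin{thm}\label{thm:all}
There are odd real analytic functions $h_m$ on $(-1,1)$, odd rational functions $\rho_m$ bounded on $\R$, and real analytic functions $\omega_m$ on $[0,(3\pi/2)^{2/3})$, all independent of $\nu$, such that the following holds for $\nu\in\R\setminus(-\N_0)$, $M\in\N_0$, and $\varepsilon\in(0,1)$.

{\rm(i)} If $N\geq1$ and $\xi=\xi_{j,n}\leq2(1-\varepsilon)N$, then
\begin{equation}
 \theta_0(N,\xi)+\delta_\nu(\xi)+\sum_{m=1}^M\left(\frac{h_m(\xi/2N)}{N^{2m-1}}+\frac{\rho_m(\xi)}{N^{2m}}\right)=\pi j+O(N^{-2M-1}),
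\label{eq:rule}
\end{equation}
with a constant depending only on $M$ and $\varepsilon$. For fixed $\nu$ and large $n$, equation~\eqref{eq:rule} without the remainder has exactly one solution in $(0,(2-\varepsilon)N)$. It differs from $\xi_{j,n}$ by $O(N^{-2M-1})$, uniformly in $j$.

{\rm(ii)} For fixed $\nu$ and $n\to\infty$, uniformly in $1\leq k\leq(1-\varepsilon)n$,
\[
 \mu_{k+\iota,n}(\nu)=\frac1{4N^2}\left[\,\sum_{m=0}^M\frac{\omega_m(\alpha_kN^{-2/3})}{N^{2m}}+O(N^{-2M-2})\right].
\]

The first coefficients are
\[
 h_1(s)=\frac{5s}{48(1-s^2)^{3/2}}+\frac{s}{12(1+\sqrt{1-s^2})},\qquad\rho_1(\xi)=\frac{\xi}{256(1+\xi^2)},
\]
and $\omega_0(t)=s^{-2}$, where $3g(s)=t^{3/2}$. For $\omega_1$, see~\eqref{eq:omega1}.
\end{thm}

For fixed $\nu$, any $c<1$, and large $n$, part~(i) with a suitable $\varepsilon$ covers all $m_\nu<j\leq cn$; see~\eqref{eq:apriori}. Thus the two ranges overlap and contain every eigenvalue in $(0,4)$.

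\begin{thm}\label{thm:large}
Fix $\nu\in\R\setminus(-\N_0)$. Write $\delta_\nu(\xi)=\pi\sigma_\nu+\kappa_\nu\xi+d_\nu(\xi)$ with $d_\nu(\xi)=O(\xi^3)$, and put $\ell:=\log N+\kappa_\nu$.

{\rm(i)} Fix $j>m_\nu$ and put $\tau:=\pi(j-\sigma_\nu)$. Then, as $n\to\infty$,
\[
 \mu_{n-j+1,n}(\nu)=4-\sum_{k=2}^\infty\frac{C_k}{\ell^{k}}+\frac{59\,\tau^2}{24\,N^2\ell^3}\left(1+O(\ell^{-2})\right),
\]
where the series converges for large $\ell$ and $C_k$ is the coefficient of $\xi^{k-2}$ in
\[
 \frac{32}{k}\,\frac{(\tau-d_\nu(\xi))^k}{(1+4\xi^2)^2}.
\]
In particular, $C_2=16\tau^2$, $C_3=0$, and $C_4=-64\tau^4$.

{\rm(ii)} Each of the $m_\nu+\iota$ eigenvalues outside $[0,4]$ has the form
\[
 \frac{4}{1-4z_*^2}\left[1-(c_*+o(1))N^{-2z_*}\right],\quad n\to\infty,
\]
where $z_*>0$ is a zero of $G(\nu,\cdot)$ and $c_*>0$ is given by~\eqref{eq:cstar}.
\end{thm}

Let us set these results against \eqref{eq:old1}--\eqref{eq:old3}. Theorem~\ref{thm:count} replaces $o(\log n)$ in~\eqref{eq:old1} by $O(1)$, which is optimal because $\cN_n$ is integer-valued, and it lets $\xi$ and $\nu$ vary freely with $n$. For fixed $k$, Theorem~\ref{thm:all}(ii) extends~\eqref{eq:old2} to negative $\nu$ and to all orders. The expansion begins with
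\begin{equation}
 \mu_{k+\iota,n}(\nu)=\frac1{4N^2}\left[1+\frac{\alpha_k}{N^{2/3}}+\frac{2\alpha_k^2}{3N^{4/3}}+\Big(\frac{13\alpha_k^3}{35}-\frac{17}{112}\Big)\frac1{N^2}+O(N^{-8/3})\right].
\label{eq:small}
\end{equation}

Theorem~\ref{thm:large} treats the values $\nu\neq1$, which were left open in~\cite{sta2}. For $\nu>0$, there are three regimes:
\[
 \|L(\nu)\|-\|L_n(\nu)\|\sim
 \begin{cases}
 16\pi^2/\log^2n,&\nu>\nu_0,\\
 4\pi^2/\log^2n,&\nu=\nu_0,\\
 c_*\|L(\nu)\|\,n^{-\sqrt{1-4/\|L(\nu)\|}},&0<\nu<\nu_0.
 \end{cases}
\]
For $\nu=1$, the Taylor series of $\log\Gamma$ gives $\kappa_1=\gamma+6\log2$ and
\[
 d_1(\xi)=\sum_{m=1}^\infty(-1)^m\frac{4^{m+1}-3}{2m+1}\,\zeta(2m+1)\,\xi^{2m+1}.
\]
Hence the best constant in the truncated Hardy inequality is an explicit convergent series, up to an error of exact order $n^{-2}\log^{-3}n$. For the finitely many eigenvalues outside $[0,4]$, we give only the leading correction.

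The proofs rest on an exact quantization condition, in which $N$ and $\nu$ are separated, and on a contour integral for the part that depends on $N$. We expand this integral using the cubic transformation of Chester, Friedman, and Ursell~\cite{cfu} and integration by parts in the manner of Bleistein~\cite{ble} and Temme~\cite{tem}. The form of Theorem~\ref{thm:all}(ii) is modeled on Olver's expansion of Bessel zeros~\cite[\S10.21(viii)]{dlmf}, and the relation $\delta_\nu(0+)=\pi\sigma_\nu$ is an analogue of Levinson's theorem.

Section~\ref{sec:char} derives the quantization condition, and Section~\ref{sec:phase} expands the phases appearing in it. Theorems~\ref{thm:count}, \ref{thm:all}, and~\ref{thm:large} are proved in Sections~\ref{sec:dens}, \ref{sec:small}, and~\ref{sec:large}. The appendix contains a hypergeometric estimate and the computation of the explicit coefficients.

\section{Characteristic polynomial and quantization}\label{sec:char}

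Let $D_n:=\det(1-\lambda L_n(\nu))$, so that $D_0=1$ and $D_1=1-\lambda/\nu$. For $n\geq1$, put $x=n+\nu$ and $r=(x-1)/x$. In $1-\lambda L_{n+1}(\nu)$, subtract $r$ times the penultimate row from the last row, and do the same with the columns. The last row and column become $(0,\dots,0,-r,1+r^2-\lambda/x^2)$, whence
\[
 D_{n+1}=(1+r^2-\lambda/x^2)D_n-r^2D_{n-1}.
\]
In particular, two consecutive $D_n$ never vanish together. As a function of $y=n+\nu-\hf$, $D_n$ solves
\begin{equation}
 (y+\hf)^2\big(u(y+1)-u(y)\big)-(y-\hf)^2\big(u(y)-u(y-1)\big)+\lambda u(y)=0.
\label{eq:rec}
\end{equation}
For two solutions, the Casoratian
\[
 [u,v]:=(y+\hf)^2\big(u(y)v(y+1)-u(y+1)v(y)\big)
\]
is invariant under $y\mapsto y+1$.

Recall that $a=z+\hf$ and $\lambda=a(1-a)$. For $\Re z>-\hf$ and $y>-\hf$, define
\begin{equation}
 f(y,z):=\sum_{k=0}^\infty\beta_k\,e_{a+k}(y),\qquad \beta_k:=\frac{(a)_k^3}{k!\,(2a)_k},\quad e_b(y):=\frac{\Gamma(y+\hf)}{\Gamma(y+b+\hf)}.
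\label{eq:f}
\end{equation}
The terms are $O(k^{-y-3/2})$. The left-hand side of~\eqref{eq:rec} sends $e_b$ to $(\lambda-b(1-b))e_b-b^3e_{b+1}$. It therefore sends the partial sum over $k\leq K$ to $-\beta_K(a+K)^3e_{a+K+1}=O(K^{1/2-y})$. Thus $f$ solves~\eqref{eq:rec} for $y>\hf$, and we use~\eqref{eq:rec} to extend $f$ to all real $y$ with $y+\hf\notin-\N_0$.

Next we check that $[f,D]=G(\nu,z)$. With $f_\pm:=f(\nu\pm\hf,z)$, this reads
\begin{equation}
 G(\nu,z)=\nu^2(f_--f_+)-\lambda\nu f_-.
\label{eq:Gf}
\end{equation}
Denote the right-hand side by $\tilde G(\nu)$. For $\nu>0$, inserting~\eqref{eq:f} gives a series in $\Gamma(\nu+1)/\Gamma(\nu+a+k)$ with coefficients
\[
 \beta_k(a^2+k)-\beta_{k-1}(a+k-1)^2=a^2\,\frac{(a-1)_k(a)_k(a+1)_k}{k!\,(2a)_k},
\]
where $\beta_{-1}=0$. This is~\eqref{eq:G}. Further, \eqref{eq:rec} gives $\tilde G(\nu+1)=\nu^2(f_--f_+)-\lambda\nu f_+$, so
\[
 \tilde G(\nu+1)-\tilde G(\nu)=\frac\lambda\nu\,\tilde G(\nu)+\lambda^2f_-=\frac\lambda\nu\,\tilde G(\nu+1)+\lambda^2f_+.
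\]
Subtracting the second expression at $\nu-1$ from the first at $\nu$ shows that $\tilde G$ satisfies~\eqref{eq:Grec}. Hence~\eqref{eq:Gf} holds for all admissible $\nu$.

\begin{lem}\label{lem:int}
Let $H(X):={}_2F_1(\hf,\hf;1+z;X)$. For $y>-\hf$ and $\Re z>-\hf$,
\begin{align}
 f(y,z)&=\frac1{\Gamma(a)}\int_0^\infty e^{-yt}\,\frac{(4\tanh(t/4))^{z}}{\sqrt{2\sinh(t/2)}}\,H\big({-\sinh^2(t/4)}\big)\dd t\label{eq:int1}\\
 &=G(1,z)\int_0^\infty e^{-zu}k_y(u)\dd u,\qquad k_y(u):=\int_0^u\frac{2\tanh^{2y}(r/2)\dd r}{\sqrt{2\cosh u-2\cosh r}}.\label{eq:int2}
\end{align}
\end{lem}

\begin{proof}
Put $q=\tanh(t/4)$, so that $1-e^{-t}=4q/(1+q)^2$. The beta integral for $e_{a+k}$ and the quadratic transformation
\[
 {}_2F_1\big(a,a;2a;4q/(1+q)^2\big)=(1+q)^{2a}\,{}_2F_1(a,\hf;a+\hf;q^2),
\]
see~\cite[\S15.8(iii)]{dlmf}, give
\begin{align*}
 \Gamma(a)f(y,z)&=\int_0^\infty e^{-(y+1/2)t}(1-e^{-t})^{a-1}\,{}_2F_1(a,a;2a;1-e^{-t})\dd t\\
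 &=\int_0^\infty e^{-yt}(4q)^a\,{}_2F_1(a,\hf;a+\hf;q^2)\,\frac{\dd t}{2\sinh(t/2)}.
\end{align*}
Pfaff's transformation yields~\eqref{eq:int1}. For~\eqref{eq:int2}, put $q=e^{-r}$. Then $e^{-t/2}=\tanh(r/2)$ and $\dd t/(2\sinh(t/2))=-\dd r$. Euler's integral, with the integration variable written as $e^{r-u}$, reads
\[
 q^a\,{}_2F_1(a,\hf;a+\hf;q^2)=\frac{\Gamma(a+\hf)}{\sqrt\pi\,\Gamma(a)}\int_r^\infty\frac{e^{-zu}\dd u}{\sqrt{2\cosh u-2\cosh r}}.
\]
Fubini's theorem and the duplication formula finish the proof.
\end{proof}

The integrand in~\eqref{eq:int1} is $e^{-yt}t^{a-1}$ times an even analytic function. By Watson's lemma,
\begin{equation}
 f(y,z)\sim y^{-a}\Big(1+\sum_{l\geq1}\frac{c_l(z)}{y^{2l}}\Big),\qquad c_1(z)=-a(a+1)\Big(\frac{z+1}{48}+\frac1{64(z+1)}\Big),
\label{eq:watson}
\end{equation}
as $y\to\infty$, locally uniformly in $z$. The $c_l$ are rational functions with real coefficients.

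Now let $z=-\ii\xi$ with $\xi\geq0$. By~\eqref{eq:watson}, $[f,\bar f]=-2\ii\xi$. Hence $f\neq0$ for $\xi>0$, while $f(y,0)>0$ for $y>-\hf$ by~\eqref{eq:f}. Let $\theta(y,\xi)$ be the continuous argument of $f(y,-\ii\xi)$ on $(-\hf,\infty)\times[0,\infty)$ with $\theta(y,0)=0$. Then
\begin{equation}
 \theta(y,\xi)\sim\xi\log y+\sum_{l\geq1}\frac{r_l(\xi)}{y^{2l}},\qquad r_1(\xi)=\frac{7\xi}{96}-\frac{\xi^3}{48}+\frac{\xi}{256(1+\xi^2)},
\label{eq:thetafix}
\end{equation}
with odd rational functions $r_l$. By analyticity in $z$, this expansion can be differentiated in $\xi$. For $\xi>0$, the value of $[f,\bar f]$ shows that $\sin(\theta(y+1,\xi)-\theta(y,\xi))>0$. By continuity from large $y$,
\begin{equation}
 0<\theta(y+1,\xi)-\theta(y,\xi)<\pi.
\label{eq:step}
\end{equation}
Expressing $D$ in the basis $f,\bar f$, we get
\begin{equation}
 \xi D_n=\Im\big(G(\nu,\ii\xi)\,f(N,-\ii\xi)\big),\qquad\lambda=\tfrac14+\xi^2.
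\label{eq:D}
\end{equation}

\begin{prop}\label{prop:quant}
The function $\delta_\nu$ is well defined, and $\delta_\nu-\pi\sigma_\nu$ extends to an odd real analytic function. For $\xi>0$ and all $n\in\N_0$ with $n+\nu>0$,
\begin{equation}
 \cN_n(\xi)=\left\lfloor\frac{\theta(N,\xi)+\delta_\nu(\xi)}{\pi}\right\rfloor\quad\mbox{and}\quad\theta(N,\xi_{j,n})+\delta_\nu(\xi_{j,n})=\pi j.
\label{eq:quant}
\end{equation}
For large $n$, exactly $m_\nu$ eigenvalues of $L_n(\nu)$ lie in $[4,\infty)$, and they exceed $4$.
\end{prop}

\begin{proof}
Since $D_0=1$, \eqref{eq:D} shows that $G(\nu,\ii\xi)\neq0$ for $\xi>0$. Let $\delta$ be any continuous argument, and let $\xi$ avoid the countable set where some $D_n$ vanishes. Then $\cN_n(\xi)$, which is the number of negative eigenvalues of $1-\lambda L_n(\nu)$, equals the number of sign changes in $D_0,\dots,D_n$. By~\eqref{eq:step} and~\eqref{eq:D}, the difference
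\[
 \cN_n(\xi)-\lfloor(\theta(N,\xi)+\delta(\xi))/\pi\rfloor
\]
is even and independent of $n$. It is constant near any $\xi_0>0$, as we see by choosing $n$ with $D_n\neq0$ at $\xi_0$. So it vanishes after a multiple of $2\pi$ is added to $\delta$. As $\cN_n$ jumps from $j-1$ to $j$ at $\xi_{j,n}$, continuity gives both formulas in~\eqref{eq:quant} for this $\delta$, with no exceptional $\xi$.

By~\eqref{eq:D} with $n=0$, the order $p$ of vanishing of $G(\nu,\cdot)$ at $0$ is $0$ or $1$. Since $G$ is real for real $z$, we have $\delta(0+)/\pi\in p/2+\Z$, and $\delta-\delta(0+)$ is odd and analytic. For large $n$, the derivative of $\theta(N,\cdot)+\delta$ at $0$ is $\log N+O(1)>0$. Letting $\xi\to0+$, we find that $L_n(\nu)$ has $\lfloor\delta(0+)/\pi\rfloor$ eigenvalues in $[4,\infty)$. By the min-max principle, it has $m_\nu$ eigenvalues in $(4,\infty)$ for large $n$. As $4$ is not an eigenvalue for two consecutive $n$, the two numbers agree, and so $\delta(0+)=\pi\sigma_\nu$.
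\end{proof}

\begin{lem}\label{lem:edge}
Suppose that $\nu>0$ or $N\geq|\nu|+2$. Then $\cN_n(\xi)=n-\iota$ for all $\xi\geq2N$. In particular, $L_n(\nu)$ has $\iota$ negative eigenvalues, and $\xi_{j,n}\leq2N$ for all $j$.
\end{lem}

\begin{proof}
Put $Q_k=-D_{k+1}/D_k$. Then $Q_0=\lambda/\nu-1$ is greater than $1$ if $\nu>0$, and less than $-1$ if $\nu<0$. For $1\leq k<n$ and $x=k+\nu$, we have $\lambda\geq2x^2+2(x-1)^2$ and
\[
 x^2Q_k=\lambda-x^2-(x-1)^2(1+1/Q_{k-1}).
\]
Thus $|Q_{k-1}|\geq1$ implies $Q_k\geq1$, and $D_0,\dots,D_n$ has $n-\iota$ sign changes.
\end{proof}

\section{Asymptotics of the phases}\label{sec:phase}

In this section, $y\geq1$, $\xi=2ys$ with $0\leq s\leq1$, and $z=-\ii\xi$ unless stated otherwise. We write $O(y^{-\infty})$ for a quantity that is $O(y^{-K})$ for every $K$. Since $g'(s)=-\arccosh(1/s)$, we have
\begin{equation}
 \partial_y\theta_0=2\arcsin s,\qquad\partial_\xi\theta_0=\log\frac\xi4+\arccosh\frac1s=\log\frac{y(1+\sqrt{1-s^2})}{2}.
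\label{eq:dtheta}
\end{equation}
In particular, $(\theta_0-\xi\log y)/y$ is an odd analytic function of $s$, and it is $O(s^3)$. Stirling's formula gives the differentiable expansion
\begin{equation}
 \delta_1(\xi)=\frac\pi4-\xi\log\frac{\xi}{4e}-\frac1{6\xi}+O(\xi^{-3}),\quad\xi\to\infty.
\label{eq:stirling}
\end{equation}
The following estimate is proved in Appendix~\ref{app:H}.

\begin{lem}\label{lem:H}
Uniformly in $\xi\geq0$, we have $H(X)=O((1+\xi)^{1/2})$ for $\Re X\leq\hf$, and
\[
 H(X)=\sum_{k<K}\frac{(1/2)_k^2}{k!\,(1-\ii\xi)_k}X^k+O\left(\frac{|X|^K}{(1+\xi)^{K}}\right)
\]
for every $K\in\N_0$, locally uniformly in $X\in\C\setminus[1,\infty)$.
\end{lem}

Move the path in~\eqref{eq:int1} to $0\to-\ii\pi\to-\ii\pi+\infty$. In the half-strip swept out, the argument of $H$ has real part at most $\hf$ and the integrand decays exponentially. With $t=-\ii\varphi$ and $w:=\sin(\varphi/2)$, we obtain
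\begin{equation}
 f(y,-\ii\xi)=\frac{e^{-\ii\pi/4-\pi\xi/2}}{\sqrt2\,\Gamma(\hf-\ii\xi)}\int_{\mathcal C}e^{\ii y\Psi}\,w^{-1/2}H\big(\sin^2(\varphi/4)\big)\dd\varphi,
\label{eq:contour}
\end{equation}
where $\mathcal C$ is the path $0\to\pi\to\pi+\ii\infty$ and
\[
 \Psi:=\varphi-2s\log\big(4\tan(\varphi/4)\big),\qquad\partial_\varphi\Psi=1-\frac sw.
\]
The prefactor in~\eqref{eq:contour} is bounded. On $(0,\pi]$ we have $|e^{\ii y\Psi}|=1$, and at $\varphi=\pi+\ii v$,
\[
 |e^{\ii y\Psi}|=\exp\Big(-y\int_0^v\Big(1-\frac{s}{\cosh(r/2)}\Big)\dd r\Big).
\]
Hence, for any fixed $v_0>0$, the part $v\geq v_0$ contributes $O(y^{-\infty})$.

\begin{prop}\label{prop:outer}
There are functions $h_m$, $\rho_m$ of the kind described in Theorem~\ref{thm:all} such that, for every $s_0<1$ and $M\in\N_0$, uniformly in $0\leq s\leq s_0$,
\[
 \theta(y,\xi)=\theta_0(y,\xi)+\sum_{m=1}^M\left(\frac{h_m(s)}{y^{2m-1}}+\frac{\rho_m(\xi)}{y^{2m}}\right)+O(y^{-2M-1}).
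\]
\end{prop}

\begin{proof}
1) Reduction to one integral: Let $\mathcal C'$ be $\mathcal C$ cut off at $\pi+\ii$. In a small fixed neighborhood of $\mathcal C'$, the only zero of $w-s$ is $\varphi_s:=2\arcsin s$, and it is simple. For $b$ holomorphic and bounded in this neighborhood, put
\[
 I[b]:=\int_{\mathcal C'}e^{\ii y\Psi}w^{-1/2}b\dd\varphi,\qquad \tilde b:=\frac{b-b(\varphi_s)}{w-s},\qquad Tb:=w\tilde b'+\hf w'\tilde b.
\]
Since $w^{-1/2}(b-b(\varphi_s))=w^{1/2}\,\tilde b\,\partial_\varphi\Psi$, integration by parts gives
\[
 I[b]=b(\varphi_s)I[1]+\frac\ii y\,I[Tb]+O(y^{-\infty}).
\]
There is no boundary term at $0$ because of the factor $w^{1/2}$. The function $Tb$ is again holomorphic, so we may iterate. By Cauchy's estimates, uniformly for bounded families of $b$,
\begin{equation}
 I[b]=I[1]\sum_{k<K}\Big(\frac\ii y\Big)^k(T^kb)(\varphi_s)+O(y^{-K}).
\label{eq:red}
\end{equation}
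Here $(T^kb)(\varphi_s)$ is a linear combination of the derivatives $b^{(l)}(\varphi_s)$, $l\leq2k$, with coefficients analytic in $s\in(-1,1)$.

2) A differential equation for $I[1]$: At fixed $\xi$, we have $\partial_yI[1]=I[\ii\varphi]$. So~\eqref{eq:red}, with $K\geq2$, yields
\[
 \partial_yI[1]=\Big(\ii\varphi_s-\frac1{2y}+\sum_{k=1}^{K-1}\frac{\gamma_k(s)}{y^k}\Big)I[1]+O(y^{-K}),
\]
where the $\gamma_k$ are analytic, and $\gamma_1=\hf-(T\varphi)(\varphi_s)$ is real and vanishes at $s=0$. By~\eqref{eq:dtheta}, the homogeneous equation is solved by
\[
 E:=y^{-1/2}\exp\Big(\ii\theta_0-\sum_{k=1}^{K-1}y^{1-k}\int_0^1r^{k-2}\gamma_k(sr)\dd r\Big).
\]
As $|E|\asymp y^{-1/2}$, we get $\partial_y(I[1]/E)=O(y^{1/2-K})$. The condition $s\leq s_0$ persists when $y$ increases, so we can integrate up to $y=\infty$. This gives $I[1]=E\,(c(\xi)+O(y^{3/2-K}))$ for some $c(\xi)$. Now use~\eqref{eq:contour} and~\eqref{eq:red} with $b=H(\sin^2(\varphi/4))$:
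\begin{equation}
 f(y,-\ii\xi)=E\,\Big(\sum_{k<K}\Big(\frac\ii y\Big)^k(T^kb)(\varphi_s)+O(y^{3/2-K})\Big).
\label{eq:fE}
\end{equation}
A priori the sum carries a factor depending only on $\xi$. It equals $1$, as we see from~\eqref{eq:watson} by letting $y\to\infty$.

3) The form of the expansion: Call a function \emph{admissible} if it has a uniform asymptotic expansion $\sum_{k\geq0}y^{-k}(p_k(s)+q_k(\xi))$, where $p_k$ is analytic on $(-1,1)$ and $q_k$ is rational, has no real poles, and vanishes at infinity. Products of admissible functions are admissible. This follows by iterating
\[
 p(s)q(\xi)=p(0)q(\xi)+\frac1y\,\frac{p(s)-p(0)}{2s}\,\xi q(\xi),
\]
because $\xi q(\xi)$ is a constant plus a function of the same kind as $q$.

Expand $b$ by Lemma~\ref{lem:H} with $2K$ terms. The remainder is holomorphic and $O(|\varphi|^{4K}(1+\xi)^{-2K})$. Its derivatives of order at most $2K$ at $\varphi_s$ are therefore $O(s^{2K}(1+\xi)^{-2K})=O(y^{-2K})$. By~\eqref{eq:fE}, $y^{1/2}e^{-\ii\theta_0}f$ is admissible, with $p_0>0$ and $q_0=0$. Taking the logarithm, whose branch is fixed by~\eqref{eq:thetafix}, we see that $\theta-\theta_0$ is admissible, with no term of order zero.

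Let now $p_k$, $q_k$ be the coefficients of $\theta-\theta_0$. At fixed $\xi$, the coefficient of $y^{-l}$ is
\[
 q_l(\xi)+\sum_{k+i=l}\frac{p_k^{(i)}(0)}{i!}\Big(\frac\xi2\Big)^i.
\]
By~\eqref{eq:thetafix} and the observation after~\eqref{eq:dtheta}, it vanishes for odd $l$ and is odd in $\xi$ for even $l$. The same then holds for $q_l$ and for the polynomial part separately. Hence $p_k^{(i)}(0)=0$ unless both $k$ and $i$ are odd. It remains to put $h_m:=p_{2m-1}$ and $\rho_m:=q_{2m}$.
\end{proof}

Near $s=1$ we need the phase of the Airy functions. Write
\[
 W(x):=\Ai(-x)+\ii\Bi(-x)=\ii\,|W(x)|\,e^{-\ii\vartheta(x)},\qquad\vartheta(0)=\pi/6,
\]
with $\vartheta$ continuous. By~\cite[\S\S9.8, 9.9]{dlmf}, $\vartheta(\alpha_k)=\pi k$, $\vartheta'=1/(\pi|W|^2)\asymp(1+|x|)^{1/2}$ for $x\geq-1$, and
\begin{equation}
 \vartheta(x)=\tfrac23x^{3/2}+\tfrac\pi4-\tfrac5{48}x^{-3/2}+O(x^{-9/2}),\quad x\to\infty.
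\label{eq:airy}
\end{equation}

\begin{prop}\label{prop:inner}
There are real analytic functions $Z_m$ on $(0,1]$, with $Z_0=(3g)^{2/3}$ and $Z_0'<0$, such that, for every $s_0\in(0,1)$ and $M\in\N_0$, uniformly in $s_0\leq s\leq1$,
\[
 \theta(y,\xi)+\delta_1(\xi)=\pi y+\frac\pi2-\vartheta\Big(y^{2/3}\sum_{m=0}^M\frac{Z_m(s)}{y^{2m}}\Big)+O(y^{-2M-1}).
\]
\end{prop}

\begin{proof}
By continuity, we may assume that $y$ is large.

1) Symmetry: Put $\varphi=\pi+\psi$ in~\eqref{eq:contour}. Then $e^{\ii y\Psi}=e^{\ii\pi y}4^{z}e^{\ii y\Phi}$, where
\[
 \Phi:=\psi-2s\log\tan\frac{\pi+\psi}4
\]
is odd in $\psi$. Also, $w=\cos(\psi/2)$, and the argument of $H$ is $X=\hf(1+\sin(\psi/2))$. Bailey's sum $H(\hf)=2^{-z}\sqrt\pi\,\Gamma(1+z)/\Gamma^2(\frac34+\frac z2)$, see~\cite[\S15.4(iii)]{dlmf}, and the duplication and reflection formulas give
\[
 \frac{4^zH(\hf)}{\Gamma(\hf+z)}=\frac{G(1,z)}{\sqrt{2\pi}}\,\Big|\Gamma\Big(\frac14+\frac z2\Big)\Big|^2\sin\Big(\frac\pi4+\frac{\ii\pi\xi}2\Big).
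\]
The sine has argument $\pi/4+O(e^{-\pi\xi})$. Hence, modulo $2\pi$,
\begin{equation}
 \theta+\delta_1=\pi y+\arg J+O(y^{-\infty}),\qquad J:=\int e^{\ii y\Phi}\,w^{-1/2}\,\frac{H(X)}{H(1/2)}\dd\psi,
\label{eq:J}
\end{equation}
where the path is $-\pi\to0\to\ii\infty$.

By Lemma~\ref{lem:H}, $H(X)/H(\hf)\sim\sum_kH_k(X)(\ii\xi)^{-k}$ locally uniformly, with real polynomials $H_k$. Here $H_0=1$ and $H_k(\hf)=0$ for $k\geq1$. The hypergeometric equation $\ii\xi H'=(X(1-X)H')'-H/4$ gives
\[
 H_{k+1}'=(X(1-X)H_k')'-H_k/4.
\]
By induction, $H_k(1-X)=(-1)^kH_k(X)$, so $H_k$ has parity $(-1)^k$ in $\psi$.

2) Reduction to Airy integrals: For $s<1$, the critical points of $\Phi$ in $(-\pi,\pi)$ are $\pm2\arccos s$, with critical values $\pm2g(s)=\pm\frac23Z_0^{3/2}$. The equation
\[
 \Phi(\psi,s)=Z_0(s)u-u^3/3
\]
thus defines an odd increasing bijection $\psi\mapsto u$ of $(-\pi,\pi)$ onto $\R$. By the Morse lemma, it is analytic in $(\psi,s)$ and $\partial_\psi u>0$. At $s=1$, the critical points merge into a double zero of $\partial_\psi\Phi$. The theorem of Chester, Friedman, and Ursell~\cite{cfu} states that, in this situation, the change of variable matching the critical points extends holomorphically to a neighborhood of $(\psi,s)=(0,1)$, with $\partial_\psi u\neq0$. Being odd and real, it preserves the imaginary axis near $0$. Note also that $Z_0$ is analytic at $1$, with $Z_0'(1)=-2$.

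Insert in $J$ a smooth, even, compactly supported cutoff on the cross $u\in\R\cup\ii\R$. We take it equal to $1$ near the real segment $u^2\leq Z_0(s_0)$, and with its support on $\ii\R$ so short that the change of variable is defined there. This changes $J$ by $O(y^{-\infty})$. On the imaginary axis, this was noted after~\eqref{eq:contour}. On the real axis, it follows by integrating by parts as in~\eqref{eq:red}, since the discarded amplitude vanishes near the critical point.

Up to $O(y^{-K})$, $J$ is now a finite sum of terms
\begin{equation}
 (\ii y)^{-k}\int e^{\ii y(Z_0u-u^3/3)}\,b(u,s)\dd u
\label{eq:terms}
\end{equation}
along $-\infty\to0\to\ii\infty$. In each term, $b$ is smooth on the cross, holomorphic near the segment, real on $\R$, and of parity $(-1)^k$.

Write $b=p+(Z_0-u^2)\tilde b$ for even $k$, and $b=pu+(Z_0-u^2)\tilde b$ for odd $k$, with $p=p(s)$ real analytic. Integration by parts turns the contribution of $\tilde b$ into a term~\eqref{eq:terms} with $k+1$ and $-\tilde b'$ in place of $k$ and $b$. The properties listed above are preserved. Outside a compact set, the new amplitude is rational and $O(u^{-2})$, and the exponential is bounded by $1$ on the path. So we can iterate until the remainder is $O(y^{-K})$.

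With $x:=y^{2/3}Z_0$, the integrals with amplitudes $1$ and $u$ equal $\pi y^{-1/3}W(x)$ and $\pi(\ii y)^{-1}y^{1/3}W'(x)$; see~\cite[\S9.5]{dlmf}. Therefore
\[
 J=\pi y^{-1/3}\big(A\,W(x)+y^{-4/3}B\,W'(x)\big)+O(y^{-K}),
\]
where $A$ and $B$ are polynomials in $y^{-2}$ with real analytic coefficients. The constant term of $A$ is the value of $w^{-1/2}\partial_u\psi$ at the critical points, so it is positive.

3) Absorbing the derivative: Since $W''=-xW$, we have
\[
 W(x+\epsilon)=U\,W(x)+\epsilon V\,W'(x),
\]
where $U$ and $V$ are real entire functions of $x\epsilon^2$ and $\epsilon^3$, equal to $1$ at the origin. For $\epsilon=y^{-4/3}\eta$, these arguments are $Z_0\eta^2y^{-2}$ and $\eta^3y^{-4}$. By the implicit function theorem, the equation $\eta V/U=B/A$ has a real solution $\eta=Z_1(s)+Z_2(s)y^{-2}+\dots$, analytic in $s$ and $y^{-2}$. Each $Z_m$ is independent of $s_0$, and of $K$ once $K$ is large. Thus
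\[
 J=\pi y^{-1/3}(A/U)\,W(x+y^{-4/3}\eta)+O(y^{-K}).
\]
Here $1/|W|=O(y^{1/6})$ and $\vartheta'=O(y^{1/3})$. Taking $K$ large and truncating $\eta$, we obtain the claim modulo $2\pi$ from~\eqref{eq:J}. The multiple of $2\pi$ is constant by continuity. It is zero by Proposition~\ref{prop:outer}, \eqref{eq:stirling}, and~\eqref{eq:airy}, applied at a fixed $s<1$.
\end{proof}

\begin{lem}\label{lem:delta}
For fixed $\nu$ and $\xi\to\infty$,
\[
 \delta_\nu(\xi)=\delta_1(\xi)+\pi(1-\nu-\iota)+O(\xi^{-\infty}),\qquad\delta_\nu'(\xi)=\delta_1'(\xi)+O(\xi^{-\infty}).
\]
\end{lem}

\begin{proof}
With $S(t):=t^{-1}\sinh t$, the kernel in~\eqref{eq:int2} is
\[
 k_y(u)=\int_0^1\frac{2\tanh^{2y}(uv/2)\dd v}{\sqrt{(1-v^2)\,S(u(1+v)/2)\,S(u(1-v)/2)}}.
\]
This is $u^{2y}$ times a smooth even function which is positive at $0$. Moreover, $k_y$ and all its derivatives decay exponentially. The standard expansion of Fourier integrals with an algebraic endpoint singularity~\cite[\S2.8]{erd} shows that, for $z=\ii\xi$, the ratio $f(y,z)/G(1,z)$ is $z^{-2y-1}$ times an asymptotic series in $z^{-2}$. The coefficients are real, the first is nonzero, and the series can be differentiated termwise.

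By~\eqref{eq:Gf}, $G(\nu,z)/G(1,z)$ is $z^{2-2\nu}$ times such a series if $\nu>0$. Recurrence~\eqref{eq:Grec} extends this to $\nu<0$. As $z^{-2}$ is real, both claims follow with some integer $l$ in place of $\iota$. Now take $\xi=2N$. Proposition~\ref{prop:inner} gives
\[
 \theta(N,2N)+\delta_\nu(2N)=\pi\big(n+1-l-\tfrac16\big)+o(1).
\]
Hence $\cN_n(2N)=n-l$ for large $n$ by~\eqref{eq:quant}, and $l=\iota$ by Lemma~\ref{lem:edge}.
\end{proof}

\section{Spectral density}\label{sec:dens}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
All constants in this proof are absolute. Propositions~\ref{prop:outer} and~\ref{prop:inner} with $s_0=\hf$, together with~\eqref{eq:stirling} and~\eqref{eq:airy}, give $\theta=\theta_0+O(1)$ for $y\geq\max(1,\xi/2)$.

Suppose first that $\nu\geq\xi/2+2$. Subtracting~\eqref{eq:quant} for the orders $n$ and $0$, and using~\eqref{eq:dtheta}, we get
\[
 \cN_n(\xi)=\frac2\pi\int_{\nu-1/2}^{N}\arcsin\frac{\xi}{2t}\dd t+O(1).
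\]
This is the claim, since shifting the limits by $\hf$ costs $O(1)$. Suppose next that $\nu>0$ and $n+\nu\leq\xi/2$. Then both terms in the claim equal $n$, by Lemma~\ref{lem:edge}.

In general, $\cN_n(\xi)$ is the number of eigenvalues of $L_n(\nu)^{-1}$ in $(0,\frac14+\xi^2]$. A symmetric perturbation of bounded rank changes this number by $O(1)$. By~\cite[Sec.~2]{sta2}, $L_n(\nu)^{-1}$ is tridiagonal. If its rows are labeled by $x=\nu,\dots,\nu+n-1$, the entry joining $x$ and $x+1$ is $-x(x+1)$, and the diagonal entries other than the first and the last are $2x^2$. These entries are invariant under the reflection $x\mapsto-x$ of the labels.

Split the labels according to the conditions $\pm x\geq\xi/2+2$ and $0<\pm x\leq\xi/2-1$. This gives at most four blocks and leaves $O(1)$ labels. Decoupling the blocks is a perturbation of bounded rank. After a possible reflection and a change of two entries, each block is a matrix $L_{n'}(\nu')^{-1}$ covered by one of the two cases above. Adding their contributions proves the theorem.
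\end{proof}

\section{Small and intermediate eigenvalues}\label{sec:small}

For fixed $\nu$ and large $n$, Proposition~\ref{prop:quant} and Lemma~\ref{lem:edge} show that $\xi_{j,n}$ is defined exactly for $m_\nu<j\leq n-\iota$, and that $\xi_{j,n}\leq2N$. Theorem~\ref{thm:count} gives $\cN_n(2Ns)=N-2Ng(s)/\pi+O(1)$ for $0<s\leq1$. Consequently,
\begin{equation}
 g\Big(\frac{\xi_{j,n}}{2N}\Big)=\frac\pi2\Big(1-\frac jn\Big)+O\Big(\frac1n\Big),
\label{eq:apriori}
\end{equation}
uniformly in $j$. The function $g$ decreases from $\pi/2$ to $0$ on $[0,1]$. So $\xi_{j,n}/2N$ stays away from $0$, or from $1$, whenever $j/n$ does.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
(i) Formula~\eqref{eq:rule} follows from~\eqref{eq:quant} and Proposition~\ref{prop:outer}, which does not involve $\nu$.

Now fix $\nu$ and consider the $\xi$-derivative of the left-hand side of~\eqref{eq:rule} on $[0,(2-\varepsilon)N]$. The sum contributes $O(N^{-2})$. By~\eqref{eq:dtheta}, \eqref{eq:stirling}, and Lemma~\ref{lem:delta}, the rest is $\arccosh(2N/\xi)+O(\xi^{-2})$ for $\xi\geq1$, and it is $\log N+O(1)$ on bounded intervals. Hence the derivative is bounded below by a positive constant for large $n$. The left-hand side equals $\pi\sigma_\nu<\pi j$ at $\xi=0$, and it exceeds $\pi j$ at $(2-\varepsilon)N$. The remaining claims follow from the mean value theorem.

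(ii) The eigenvalue $\mu_{k+\iota,n}(\nu)$ corresponds to $j=n+1-k-\iota$. By~\eqref{eq:apriori}, $s:=\xi_{j,n}/2N$ lies in a fixed interval $[s_0,1]$ with $s_0>0$. Insert Proposition~\ref{prop:inner}, with $M+1$ in place of $M$, and Lemma~\ref{lem:delta} into~\eqref{eq:quant}. We obtain
\[
 \vartheta\Big(N^{2/3}\sum_{m=0}^{M+1}\frac{Z_m(s)}{N^{2m}}\Big)=\pi k+O(N^{-2M-3}).
\]
Since $\vartheta(\alpha_k)=\pi k$ and $\vartheta'$ is bounded below on $[-1,\infty)$,
\[
 \sum_{m=0}^{M}\frac{Z_m(s)}{N^{2m}}=t+O(N^{-2M-2}),\qquad t:=\alpha_kN^{-2/3}.
\]
The function $Z_0$ maps $(0,1]$ onto $[0,(3\pi/2)^{2/3})$ and $Z_0'<0$. By the implicit function theorem,
\[
 s=\sum_{m=0}^M\frac{S_m(t)}{N^{2m}}+O(N^{-2M-2}),
\]
with real analytic $S_m$ independent of $\nu$. Here $S_0=Z_0^{-1}$ and $S_1=-(Z_1/Z_0')\circ S_0$. It remains to substitute this into
\begin{equation}
 4N^2\mu_{k+\iota,n}(\nu)=\Big(s^2+\frac1{16N^2}\Big)^{-1}.
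\label{eq:mus}
\end{equation}
In particular, $\omega_0=S_0^{-2}$. The other explicit coefficients are computed in Appendix~\ref{app:coef}.
\end{proof}

\section{Large eigenvalues}\label{sec:large}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
(i) Since $\cN_n(\xi)\to\infty$ for every $\xi>0$, we have $\xi_{j,n}\to0$. By~\eqref{eq:quant} and~\eqref{eq:thetafix}, $\xi=\xi_{j,n}$ satisfies
\[
 \ell\xi+d_\nu(\xi)=\tau-\frac{r_1(\xi)}{N^2}+O(N^{-4}),\qquad r_1(\xi)=\frac{59}{768}\,\xi+O(\xi^3).
\]
The equation $\Xi=\ell^{-1}(\tau-d_\nu(\Xi))$ has a unique small solution $\Xi=\tau/\ell+O(\ell^{-4})$, which is analytic in $1/\ell$. For $F(\xi):=4/(1+4\xi^2)$, we have $F'(\xi)=-32\xi/(1+4\xi^2)^2$. So the Lagrange inversion formula gives the convergent series
\[
 F(\Xi)=4-\sum_{k\geq2}C_k\,\ell^{-k}.
\]
By the mean value theorem,
\[
 \xi_{j,n}-\Xi=-\frac{59\,\tau}{768\,N^2\ell^2}\big(1+O(\ell^{-2})\big).
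\]
Between these two points, $F'=-32\tau\ell^{-1}(1+O(\ell^{-2}))$. This proves the claim.

(ii) By interlacing, each of these eigenvalues moves monotonically away from $[0,4]$ as $n$ grows, and it is bounded by $\|L(\nu)\|$. So its reciprocal $\lambda_n=\frac14-z_n^2$, $z_n>0$, converges to some $\lambda_*=\frac14-z_*^2\neq0$ with $z_*>0$.

Choose $n_0$ so large that $f(y,z)>0$ for $y\geq N_0:=n_0+\nu-\hf$ and real $z$ near $z_*$. Summing the identity $[f,D]=G(\nu,z)$ gives
\[
 \frac{D_n}{f(N,z)}=\frac{D_{n_0}}{f(N_0,z)}+G(\nu,z)\sum_{y=N_0}^{N-1}\frac1{(y+\hf)^2f(y,z)f(y+1,z)}.
\]
By~\eqref{eq:watson}, the sum is $(1+o(1))N^{2z}/(2z)$, uniformly near $z_*$. Let $c$ be the value of $D_{n_0}/f(N_0,z)$ at $z_*$. Since $D_n=0$ at $z_n$,
\begin{equation}
 G(\nu,z_n)=-(2z_*c+o(1))N^{-2z_n}.
\label{eq:out}
\end{equation}
Hence $G(\nu,z_*)=0$. At $z_*$ we therefore have $D=cf$, and $c\neq0$.

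Let a dot denote $\partial_\lambda$, and evaluate at $\lambda_*$. Then $\dot G=-c[f,\dot f]+c^{-1}[D,\dot D]$. By~\eqref{eq:watson}, $[f,\dot f]\to0$ as $y\to\infty$. By~\eqref{eq:rec}, $[D,\dot D]=-\nu-\sum_{k=1}^nD_k^2$ at $y=N$. Moreover, multiplying~\eqref{eq:rec} by $D$ and summing by parts gives
\[
 \lambda_*\Big(\nu+\sum_{k=1}^\infty D_k^2\Big)=\sum_{k=0}^\infty(k+\nu)^2(D_{k+1}-D_k)^2=:\Sigma>0.
\]
Thus $\dot G=-\Sigma/(c\lambda_*)\neq0$. Now~\eqref{eq:out} first gives $z_n-z_*=O(N^{-z_*})$, so that $N^{-2z_n}\sim N^{-2z_*}$. It then gives
\begin{equation}
 \frac{\lambda_n}{\lambda_*}=1+(c_*+o(1))N^{-2z_*},\qquad c_*:=\frac{2z_*c^2}{\Sigma},
\label{eq:cstar}
\end{equation}
which is the claim.
\end{proof}

\appendix
\section{Auxiliary computations}

\subsection{Proof of Lemma~\ref{lem:H}}\label{app:H}
Euler's integral gives
\[
 H^{(K)}(X)=\frac{(1/2)_K\,\Gamma(1-\ii\xi)}{\sqrt\pi\,\Gamma(\hf-\ii\xi)}\int_0^\infty e^{\ii\xi t}\,\frac{e^{-t/2}(1-e^{-t})^{K-1/2}}{(1-X(1-e^{-t}))^{K+1/2}}\dd t.
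\]
The prefactor is $O((1+\xi)^{1/2})$, and the case $K=0$ gives the first claim. The function multiplying $e^{\ii\xi t}$ has integrable derivatives up to order $K$, and those of order less than $K$ vanish at both ends. Integrating by parts $K$ times, we get $H^{(K)}(X)=O((1+\xi)^{1/2-K})$, locally uniformly in $\C\setminus[1,\infty)$. Now apply Taylor's formula with the remainder of order $K+1$, and absorb the term of order $K$ into the error.\qed

\subsection{The first coefficients}\label{app:coef}
By the proof of Proposition~\ref{prop:outer}, $\rho_1$ is the part of $r_1$ that vanishes at infinity.

The same proof shows that, locally uniformly in $s\in(0,1)$, $\log f+\hf\log y-\ii\theta_0$ has an expansion in powers of $1/y$ with coefficients analytic in $s$. Let $P=P_0+P_1/y+P_2/y^2+\dots$ be the termwise $y$-derivative of the resulting expansion of $\log f$, taken at fixed $\xi$. Equation~\eqref{eq:rec} becomes
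\[
 \cosh\Big(P+\frac{\partial_y^2P}{6}+\frac1y\Big)=e^{-\partial_yP/2}\,\frac{8y^2+1-4\xi^2}{8y^2-2}+O(y^{-3}).
\]
Put $v=s/\sqrt{1-s^2}$, so that $y\,\partial_yv=-v(1+v^2)$ and $P_0=2\ii\arctan v$. The orders $y^{-1}$ and $y^{-2}$ give
\[
 P_1=-\frac{1+v^2}2,\qquad P_2=-\ii\,\frac{14v+25v^3+15v^5}{48}.
\]
Since $(sh_1)'=-\Im P_2$, integration from $0$ yields the stated $h_1$.

Comparing the terms of order $1/y$ in Propositions~\ref{prop:outer} and~\ref{prop:inner} by means of~\eqref{eq:stirling} and~\eqref{eq:airy}, we find
\[
 Z_0^{1/2}Z_1=\frac5{144\,g(s)}+\frac1{12s}-h_1(s)=:R(s).
\]
With $\beta:=\arccosh(1/s)$, we have $Z_0^{1/2}Z_0'=-2\beta$, and so $S_1=R/(2\beta)$. By~\eqref{eq:mus},
\begin{equation}
 \omega_1(t)=-\frac{R(s)}{s^3\arccosh(1/s)}-\frac1{16s^4},\qquad 3g(s)=t^{3/2}.
\label{eq:omega1}
\end{equation}
Finally, as $\beta\to0$, we have $3g=\beta^3(1-\frac12\beta^2+\frac{61}{280}\beta^4+\dots)$ and $R=\frac5{56}\beta+O(\beta^3)$. Therefore $\beta^2=t+\frac13t^2+\frac{11}{105}t^3+\dots$, and
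\[
 \omega_0(t)=\cosh^2\beta=1+t+\tfrac23t^2+\tfrac{13}{35}t^3+O(t^4),\qquad\omega_1(0)=-\tfrac5{56}-\tfrac1{16}=-\tfrac{17}{112}.
\]
This gives~\eqref{eq:small}.

\end{document}
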